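\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,microtype,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PSH}{{\rm PSH}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\subjclass[2010]{32W20, 32U05, 32Q20, 35B06}
\keywords{Complex Monge-Amp\`ere equations, Mean field equations, Uniqueness, Symmetry, Ohsawa-Takegoshi theorem}

\begin{document}

\title[Symmetry and uniqueness for mean field equations]{On symmetry and uniqueness for complex Monge-Amp\`ere mean field equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the asymptotically optimal range of the temperature parameter in which complex Monge-Amp\`ere mean field equations on bounded hyperconvex domains have a unique solution. On circled domains containing the origin, and for a class of densities including the constant one, we prove uniqueness for every value of the parameter. The main step is a Gidas-Ni-Nirenberg theorem for the complex Monge-Amp\`ere operator. In dimension at least two, we show that uniqueness can fail on strongly pseudoconvex domains, with constant density and arbitrarily small parameter.
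\end{abstract}

\maketitle

\section{Introduction}

The search for positively curved K\"ahler-Einstein metrics on a bounded hyperconvex domain $\Omega\subset\CC^n$ leads to the mean field equation
\begin{equation}\label{eq:MF}
(dd^c u)^n=\frac{e^{-\gamma u}f\,dV}{\int_\Omega e^{-\gamma u}f\,dV},\quad u\in\PSH(\Omega)\cap L^\infty,\quad u|_{\partial\Omega}=0.
\end{equation}
Here $\gamma>0$, and $f$ is a probability density in $L^p(\Omega)$, $1<p<\infty$. We write $q=p/(p-1)$ and $dd^c=\frac i\pi\partial\bar\partial$, so that $(dd^c\log|z|)^n=\delta_0$. For constant $f$, Berman and Berndtsson \cite{BB22} solved \eqref{eq:MF} for all $\gamma<2(n+1)$. They conjectured that on the ball every solution is radial, hence unique.

Lu and Phung \cite[Theorem 1.2]{LP25} proved that \eqref{eq:MF} has a unique solution when $\gamma$ is small in terms of $n$, $p$ and the scale invariant quantity
\[
\Lambda(f):=({\rm diam}\,\Omega)^{2n}\,\|f\|_p^q .
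\]
Let $\gamma_*(\Lambda)$ be the best constant in their theorem: the largest number such that \eqref{eq:MF} has exactly one solution for all $0<\gamma<\gamma_*(\Lambda)$ and all pairs $(\Omega,f)$ with $\Lambda(f)\le\Lambda$. Their proof gives $\gamma_*(\Lambda)\ge c\,\Lambda^{-1/(nq)}$. We show first that the true decay is logarithmic, and we find the constant.

\begin{theorem}\label{thm:threshold}
For all $n\ge1$ and $1<p<\infty$,
\[
\lim_{\Lambda\to+\infty}\gamma_*(\Lambda)\log\Lambda=2^{1+1/n}\,n^2 .
\]
\end{theorem}

In the presence of a circle symmetry, no smallness is needed. Fix integer weights $m_1,\dots,m_n\ge0$, not all zero, and set
\[
\zeta\cdot z=(\zeta^{m_1}z_1,\dots,\zeta^{m_n}z_n),\qquad \zeta\in\CC,
\]
with $0^0=1$. A set or a function is \emph{invariant} if it is preserved by $z\mapsto e^{i\theta}\cdot z$ for all real $\theta$. A set $A$ is \emph{balanced} if $\zeta\cdot A\subset A$ for $|\zeta|\le1$. When all weights equal $1$, the invariant domains are the circled ones.

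\begin{theorem}\label{thm:unique}
Assume that all the weights are positive, and let $\Omega$ be an invariant bounded hyperconvex domain containing the origin. Let $f=e^{-\psi}\in L^p(\Omega)$ be a probability density, with $\psi$ invariant and plurisubharmonic. Then \eqref{eq:MF} has at most one solution for each $\gamma>0$, and it has none for $\gamma\ge2(n+1)$. If $f$ is constant, it has exactly one solution for each $0<\gamma<2(n+1)$.
\end{theorem}

For the ball and constant $f$, this is the conjecture of Berman and Berndtsson together with the non-existence result of Li \cite{Li16}. The conjecture was proved very recently by Chen and Ma \cite{CM26} for smooth solutions, and by Deng, Wang, Wang and Zhou \cite{DWWZ26}, who also treat weak solutions. Both proofs combine a Bochner formula with integral identities on the sphere, and they use smoothness up to the boundary. On other circled domains, Guedj, Kolev and Yeganefar \cite{GKY13} proved uniqueness among invariant solutions, when $\Omega$ is smooth, strongly pseudoconvex, and strictly convex for the metric defined by one such solution. Theorem \ref{thm:unique} assumes no symmetry of the solutions, no convexity and no regularity. It applies, for example, to the polydisc and to the symmetrized bidisc.

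The main step is a complex counterpart of the theorem of Gidas, Ni and Nirenberg \cite{GNN79}. It holds for general nonlinearities, and some of the weights may vanish.

\begin{theorem}\label{thm:symmetry}
Let $\Omega$ be a balanced bounded hyperconvex domain. Let $f\in L^p(\Omega)$ be a positive function such that each set $\{f>\lambda\}$ is open, pseudoconvex and balanced. Let $g$ be locally Lipschitz on $(-\infty,0]$ and positive on $(-\infty,0)$. Then every solution of
\begin{equation}\label{eq:general}
(dd^cu)^n=g(u)f\,dV,\quad u\in\PSH(\Omega)\cap L^\infty,\quad u|_{\partial\Omega}=0,
\end{equation}
is invariant. In particular, if $\Omega$ is the unit ball and $f\in L^p$ is a positive non-increasing function of $|z|$, then every solution is radial.
\end{theorem}

For $n\ge2$, real reflections do not preserve plurisubharmonicity, so moving planes are not available. To our knowledge, radial symmetry was known only in the case of \cite{CM26}, \cite{DWWZ26}, and when it follows from uniqueness. We regard the rotations of $u$ as boundary data on the unit circle, and fill the disc by solving a homogeneous Monge-Amp\`ere equation. Moving into the disc enlarges the volumes of the sublevel sets without increasing $\int(-u)(dd^cu)^n$. This deformation plays the role that continuous Steiner symmetrization plays in the work of Brock \cite{Bro00}.

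When $n=1$ and $f$ is constant, uniqueness holds for all $\gamma<4=2(n+1)$ on every smooth bounded domain, by Suzuki \cite{Suz92} and Bartolucci and Lin \cite{BL14}. One may hope that symmetry is also unnecessary in higher dimension; compare the introduction of \cite{LP25}. This is false, even for small $\gamma$.

\begin{theorem}\label{thm:counter}
Let $n\ge2$ and $\eps>0$. There is a bounded strongly pseudoconvex Reinhardt domain in $\CC^n$, with real analytic boundary, on which \eqref{eq:MF} with constant $f$ has uncountably many solutions for every $\gamma\in[\eps,2(n+1))$.
\end{theorem}

These domains are circled, so the assumption $0\in\Omega$ cannot be removed from Theorem \ref{thm:unique}. We do not know whether there are convex examples. We do not consider compact manifolds, for which see \cite{LP25}, \cite{DZZ26}.

\medskip

Theorem \ref{thm:threshold} is proved in Section \ref{sect:threshold}, and Theorem \ref{thm:symmetry} in Section \ref{sect:symmetry}. Section \ref{sect:circled} contains the proofs of Theorems \ref{thm:unique} and \ref{thm:counter}.

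\section{The uniqueness threshold in hyperconvex domains}\label{sect:threshold}

Let $\Omega\subset\CC^n$ be a bounded hyperconvex domain. We write psh for plurisubharmonic, $\|\cdot\|$ for the uniform norm and $|A|$ for the volume of $A$. Cegrell's class $\cE_0$ is the convex cone of bounded psh functions on $\Omega$ which tend to $0$ at $\partial\Omega$ and have finite Monge-Amp\`ere mass. We set $\cC_0=\cE_0\cap C(\overline\Omega)$. The following known facts are used throughout the paper.

\smallskip
(a) \emph{Comparison} \cite{BT82}. If $v,w$ are bounded and psh on a bounded open set, $\liminf(w-v)\ge0$ at the boundary and $(dd^cv)^n\ge(dd^cw)^n$, then $v\le w$.

\smallskip
(b) \emph{Mixed inequality} \cite{Din09}. If $v_1,v_2$ are bounded psh functions with $(dd^cv_i)^n\ge h_i\,dV$, $h_i\geq 0$, then $(dd^c(v_1+v_2))^n\ge(h_1^{1/n}+h_2^{1/n})^ndV$.

\smallskip
(c) \emph{Dirichlet problem} \cite{Blo96}, \cite{Kol98}. For $0\le h\in L^s(\Omega)$, $s>1$, there is a unique $\cS(h)\in\cC_0$ with $(dd^c\cS(h))^n=h\,dV$, and
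\[
\|\cS(h_1)-\cS(h_2)\|\le C(n,s,{\rm diam}\,\Omega)\,\|h_1-h_2\|_s^{1/n}.
\]
By (a), all solutions of \eqref{eq:MF} and \eqref{eq:general} therefore belong to $\cC_0$.

\smallskip
(d) \emph{Integrability} \cite[Theorem B]{ACKPZ09}. If $0<\alpha<2n$ and $v\in\cE_0$ has mass at most $1$, then $\int_\Omega e^{-\alpha v}dV\le C(n,\alpha,{\rm diam}\,\Omega)$.

\smallskip
(e) \emph{Energy} \cite{Ceg98}, \cite{Ceg04}. If $w\in\cE_0$ and $v$ is psh with $w\le v\le0$, then $v\in\cE_0$, and its mass is at most that of $w$. Integration by parts shows that $E(v):=\frac1{n+1}\int_\Omega v(dd^cv)^n$ satisfies
\begin{equation}\label{eq:energy}
E(v)-E(w)\le\int_\Omega(v-w)(dd^cw)^n,\qquad v,w\in\cE_0 .
\end{equation}
In particular, $E$ is non-decreasing.

\smallskip
Given $f$ and $\gamma$, we set
\[
h_v=\frac{e^{-\gamma v}f}{\int_\Omega e^{-\gamma v}f\,dV},\qquad L(v)=-\frac1\gamma\log\int_\Omega e^{-\gamma v}f\,dV,\qquad \cG=E-L .
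\]
Then \eqref{eq:MF} reads $u=\cS(h_u)$, and Jensen's inequality gives
\begin{equation}\label{eq:jensen}
L(v)-L(w)=-\frac1\gamma\log\int_\Omega e^{-\gamma(v-w)}h_w\,dV\le\int_\Omega(v-w)h_w\,dV .
\end{equation}

We begin with an existence statement, based on the Ricci iteration as in \cite{GKY13}.

\begin{lemma}[Maximizing solution]\label{lem:existence}
If $\gamma<2n/q$, then some solution of \eqref{eq:MF} maximizes $\cG$ on $\cE_0$.
\end{lemma}

\begin{proof}
For $v\in\cE_0$ put $v'=\cS(h_v)$. By \eqref{eq:jensen} and \eqref{eq:energy},
\[
L(v')-L(v)\le\int_\Omega(v'-v)h_v\,dV\le E(v')-E(v),
\]
so $\cG(v')\ge\cG(v)$. Hence there is a maximizing sequence $(v_j)$ of functions of mass $1$. By (d), $e^{-\gamma v_j}$ is bounded in $L^s$ for some $s>q$, and we may assume that $v_j$ converges almost everywhere. By H\"older's inequality, $h_{v_j}$ then converges to some $h$ in $L^{p'}$, for some $p'>1$. By (c), $v_j'\to v:=\cS(h)$ uniformly. Thus $\cG(v_j')\to\cG(v)$, and $v$ is a maximizer. So is $v'$, and equality holds in Jensen's inequality above. This means that $v'-v$ is constant almost everywhere on $\{f>0\}$. Hence $h_{v'}=h_v$, and $v'$ solves \eqref{eq:MF}.
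\end{proof}

Uniform bounds of logarithmic type are known; see for instance \cite[Theorem 3.3]{LP25}. We need one with the right coefficient.

\begin{lemma}\label{lem:Linfty}
For each $\eta>0$ there is $C=C(n,p,\eta)$ with the following property. If $h\ge0$, $\int_\Omega h\,dV\le1$ and $\Lambda(h)\le e^{2nT}$ with $T\ge0$, then
\[
\|\cS(h)\|\le(1+\eta)T+C .
\]
Consequently, given $b>0$, if $T\ge T_0(n,p,b)$, $\Lambda(f)\le e^{2nT}$ and $\gamma\le b/T$, then every solution $u$ of \eqref{eq:MF} satisfies $\|u\|\le3T$.
\end{lemma}

\begin{proof}
By scaling we may assume that ${\rm diam}\,\Omega=1$. Choose $\alpha<2n$ and $q'>q$ with $2nq'\le(1+\eta)\alpha q$, and define $p'>1$ by $1/p'=1/p+1/q'$. Let $w=\cS(h)$, $s=(1+\eta)T$ and $A=\{w<-s\}$. By (d), $|A|\le Ce^{-\alpha s}$, so
\[
\|{\bf 1}_Ah\|_{p'}\le e^{2nT/q}\,|A|^{1/q'}\le C .
\]
Comparison on $A$ and (c) give $w\ge\cS({\bf 1}_Ah)-s\ge-C-s$.

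If $u$ solves \eqref{eq:MF}, then $h_u\le e^{\gamma\|u\|}f$. The first part with $\eta=1$ gives $\|u\|\le2T+q\gamma\|u\|/n+C$, and the second assertion follows.
\end{proof}

The next inequality is the source of the factor $2^{1/n}$.

\begin{lemma}\label{lem:elementary}
Let $X$ be a function of mean zero on a probability space, with $-B\le X\le A$. Its positive and negative parts satisfy
\[
\|X_+\|_n+\|X_-\|_n\le2^{-1/n}(A+B).
\]
\end{lemma}

\begin{proof}
We may assume that $A,B>0$ and $A+B=1$. The number $I=\int X_+=\int X_-$ satisfies $I/A+I/B\le1$, that is, $I\le AB$. Thus $\|X_+\|_n\le(A^{n-1}I)^{1/n}\le AB^{1/n}$, and likewise $\|X_-\|_n\le BA^{1/n}$. By concavity of $t^{1/n}$, the sum is at most $(2AB)^{1/n}\le2^{-1/n}$.
\end{proof}

The subsolutions used in the following proof are of the kind introduced in \cite[Lemma 2.3]{LP25}.

\begin{theorem}\label{thm:lower}
Let $0<b<2^{1/n}n$, and let $T$ be large in terms of $n,p,b$. If $\Lambda(f)\le e^{2nT}$ and $\gamma\le b/T$, then \eqref{eq:MF} has exactly one solution.
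\end{theorem}

\begin{proof}
Existence follows from Lemma \ref{lem:existence}. Suppose that $u\ne v$ are solutions. They have the same boundary values, so the oscillation $\omega$ of $u-v$ is positive. For $0\le t\le1$ set
\[
h_t=h_{(1-t)u+tv},\qquad X_t=u-v-\int_\Omega(u-v)h_t\,dV .
\]
Then $\partial_th_t=\gamma X_th_t$, and $h_t\le e^{3b}f$ by Lemma \ref{lem:Linfty}. Hence
\[
\xi:=h_v^{1/n}-h_u^{1/n}=\frac\gamma n\int_0^1X_th_t^{1/n}\,dt,\qquad |\xi|^n\le\Big(\frac{\gamma\omega}n\Big)^ne^{3b}f .
\]
Minkowski's inequality and Lemma \ref{lem:elementary}, applied to the measures $h_t\,dV$, give
\[
\|\xi_+\|_n+\|\xi_-\|_n\le2^{-1/n}\gamma\omega/n .
\]
Fix $\eta\in(0,1)$ and let $N_\pm=\|\xi_\pm\|_n+\eta\gamma\omega/n$. The densities $(\xi_\pm/N_\pm)^n$ have integral at most $1$ and are bounded by $\eta^{-n}e^{3b}f$. By Lemma \ref{lem:Linfty}, the functions $w_\pm=\cS(\xi_\pm^n)$ satisfy
\[
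\|w_\pm\|\le N_\pm\big((1+\eta)T+C\big),\qquad C=C(n,p,b,\eta).
\]
By (b) and (a), we have $u+w_+\le v$ and $v+w_-\le u$. Therefore
\[
\omega\le\|w_+\|+\|w_-\|\le(2^{-1/n}+2\eta)\,\frac bn\,\Big(1+\eta+\frac CT\Big)\,\omega .
\]
This is impossible when $\eta$ is small and $T$ is large.
\end{proof}

A density concentrated near two points shows that the constant cannot be improved.

\begin{theorem}\label{thm:upper}
Let $b>2^{1/n}n$. For all large $T$ there is a probability density $f$ on the unit ball, with $\Lambda(f)=e^{2nT}$, such that \eqref{eq:MF} has at least two solutions for $\gamma=b/T$.
\end{theorem}

\begin{proof}
Fix $a\in\CC^n$ with $|a|=1/2$, and let $f$ be the uniform density on the union of the balls $B_\pm=B(\pm a,\delta)$. We choose $\delta$ so that $\Lambda(f)=e^{2nT}$; then $\log\delta=-T+O(1)$. Let $u$ be the solution given by Lemma \ref{lem:existence}. Since $u(-z)$ is also a solution, it suffices to show that $u$ is not even. Suppose that it is, and put $\sigma=2^{-1/n}$.

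The functions $2h_u{\bf 1}_{B_\pm}$ are probability densities bounded by $2e^{3b}f$. By Lemma \ref{lem:Linfty}, $u_\pm=\cS(2h_u{\bf 1}_{B_\pm})$ satisfies $\|u_\pm\|\le(1+o(1))T$. Comparison outside $\overline{B_\pm}$ gives there
\[
u_\pm(z)\ge\|u_\pm\|\,\frac{\log(|z\mp a|/2)}{\log(2/\delta)} .
\]
Thus $u_\pm\ge-C$ where $|z\mp a|\ge1/2$, and every point satisfies this condition for at least one choice of sign. By (a), $u\ge\sigma(u_++u_-)\ge-(\sigma+o(1))T$. Using \eqref{eq:jensen} with $v=0$ and $w=u$, we obtain
\begin{equation}\label{eq:even}
\cG(u)\le\frac n{n+1}\int_\Omega(-u)h_u\,dV\le\Big(\frac{n\sigma}{n+1}+o(1)\Big)T .
\end{equation}

We now construct a better competitor. Let $\ell=\log\max(|z|,\delta)$, and let $\chi$ be a cut-off function supported in $B(0,1/3)$ and equal to $1$ on $B(0,1/4)$. For fixed $x\in(0,\sigma)$, set
\[
w(z)=(\sigma+x)(\chi\ell)(z-a)+(\sigma-x)(\chi\ell)(z+a)+A(|z|^2-1).
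\]
For a large constant $A$, independent of $T$, we have $w\in\cE_0$. The measure $(dd^c\ell)^n$ is a probability measure on $\{|z|=\delta\}$. For $j<n$, the mass of $(dd^c\ell)^j\wedge(dd^c|z|^2)^{n-j}$ on $B(0,r)$ is at most $Cr^{2(n-j)}$, so these terms contribute $O(1)$ to $E(w)$. Also $w=-(\sigma\pm x)T+O(1)$ on $B_\pm$. Hence $\cG(w)=\Psi(x)T+O(1)$, where
\[
\Psi(x)=\sigma+\frac1b\log\cosh(bx)-\frac{(\sigma+x)^{n+1}+(\sigma-x)^{n+1}}{n+1}.
\]
We have $\Psi(0)=n\sigma/(n+1)$, $\Psi'(0)=0$ and $\Psi''(0)=b-2^{1/n}n>0$. For $x$ small and $T$ large, \eqref{eq:even} gives $\cG(w)>\cG(u)$, a contradiction.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:threshold}}
Theorems \ref{thm:lower} and \ref{thm:upper} show that $T\gamma_*(e^{2nT})\to2^{1/n}n$ as $T\to+\infty$. It remains to put $\Lambda=e^{2nT}$. \qed

\section{Symmetry of solutions in balanced domains}\label{sect:symmetry}

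Let $\DD_R=\{|\tau|<R\}\subset\CC$ and $\DD=\DD_1$. For a function $\Phi$ of $(\tau,z)$ we write $\Phi_\tau=\Phi(\tau,\cdot)$, and for a set $\cD$ we write $\cD_\tau=\{z:(\tau,z)\in\cD\}$. Integrals are taken against Lebesgue measure unless another measure is indicated.

Our main tool is the Ohsawa-Takegoshi theorem with optimal constant, due to B{\l}ocki \cite{Blo13} and Guan and Zhou \cite{GZ15}: if $\cD\subset\DD_R\times\CC^k$ is a pseudoconvex open set and $\Phi$ is psh on $\cD$, then every holomorphic function $h$ on $\cD_0$ has a holomorphic extension $H$ to $\cD$ with
\begin{equation}\label{eq:OT}
\frac1{\pi R^2}\int_{\cD}|H|^2e^{-\Phi}\le\int_{\cD_0}|h|^2e^{-\Phi_0}.
\end{equation}

In the next three statements, $\CC^k$ carries an action with \emph{positive} weights $m=(m_1,\dots,m_k)$. We extend it to $\CC\times\CC^k$ by
\[
\zeta\cdot(\tau,z)=(\zeta^{m_0}\tau,\zeta\cdot z),\qquad m_0\in\{0,1\}.
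\]
The case $m_0=1$ will give symmetry, and the case $m_0=0$ will give uniqueness. The first statement is a form of Berndtsson's complex Pr\'ekopa theorem \cite{Ber98}, \cite{Ber06}, derived from \eqref{eq:OT} as in \cite{GZ15}.

\begin{lemma}\label{lem:prekopa}
Let $D\subset\CC^k$ be a bounded balanced pseudoconvex domain, $\Phi$ an invariant psh function on $\DD_R\times D$, and $Z(\tau)=\int_De^{-\Phi_\tau}$. If $Z(0)<\infty$ and $\log Z\in L^1(\DD_R)$, then
\[
\frac1{\pi R^2}\int_{\DD_R}\log Z\le\log Z(0).
\]
\end{lemma}

\begin{proof}
Extend $h=1$ by \eqref{eq:OT}. Averaging over the circle action does not increase the norm, so we may take $H$ invariant. Then $\zeta\mapsto H(\zeta\cdot(\tau,z))$ is constant on $\overline\DD$, and taking $\zeta=0$ shows that $H$ depends only on $\tau$. Thus the mean of $|H|^2Z$ over $\DD_R$ is at most $Z(0)$. By Jensen's inequality, the mean of $\log|H|^2+\log Z$ is at most $\log Z(0)$. The mean of $\log|H|^2$ is at least $\log|H(0)|^2=0$.
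\end{proof}

We next treat the case of equality, with no regularity assumption on $D$ or $\Phi$. On compact manifolds, equality in the analogous convexity theorem was analysed by Berndtsson \cite{Ber15}, by a different method.

\begin{theorem}\label{thm:rigidity}
Let $D\subset\CC^k$ be a bounded balanced pseudoconvex domain and $\Phi$ an invariant psh function on $\DD\times D$. Assume that $\int_De^{-\Phi_\tau}=1$ for $\tau=0$ and for almost every $\tau\in\DD$. Then $\Phi$ does not depend on $\tau$.
\end{theorem}

\begin{proof}
Fix $R\in(0,1)$ and consider the probability measures
\[
\mu=\frac{e^{-\Phi}dV}{\pi R^2}\ \text{ on }\DD_R\times D,\qquad \mu_0=e^{-\Phi_0}dV\ \text{ on }D .
\]

\emph{Step 1.} Let $\chi$ be a smooth invariant psh function on $\DD_R\times D$ which is bounded below and $\mu$-integrable, with $\chi_0$ bounded. We claim that
\begin{equation}\label{eq:order}
\int\chi_0\,d\mu_0\le\int\chi\,d\mu .
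\end{equation}
For $\eps>0$ and almost every $\tau$, Jensen's inequality gives
\[
-\eps\int_D\chi_\tau e^{-\Phi_\tau}\le\log\int_De^{-\Phi_\tau-\eps\chi_\tau}\le-\eps\inf\chi .
\]
So Lemma \ref{lem:prekopa} applies to $\Phi+\eps\chi$, and yields $-\eps\int\chi\,d\mu\le\log\int e^{-\eps\chi_0}d\mu_0$. Dividing by $\eps$ and letting $\eps\to0$, we get \eqref{eq:order}.

\smallskip
\emph{Step 2.} We show that, for every smooth invariant function $\eta$ on $\CC^k$,
\begin{equation}\label{eq:marginal}
\int\eta(z)\,d\mu=\int\eta\,d\mu_0 .
\end{equation}
Extend each coordinate $z_j$ by \eqref{eq:OT}, and project the extension orthogonally onto the functions of weight $m_j$ for the circle action. We obtain a holomorphic map $P:\DD_R\times D\to\CC^k$ which commutes with the circle actions and satisfies
\[
P_0(z)=z,\qquad\int|P|^2d\mu\le\int|z|^2d\mu_0 .
\]
The Taylor series of its $j$-th component contains only monomials $\tau^lz^\alpha$ with $m_0l+\langle m,\alpha\rangle=m_j$. Hence $P_\tau$ is a polynomial map of bounded degree, whose coefficients are holomorphic in $\tau$.

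We may assume that $\eta$ is real and compactly supported. Then $C|z|^2\pm\eta$ is psh for large $C$. Applying \eqref{eq:order} to $\chi=C|P|^2\pm\eta\circ P$, we find $\pm\int\eta\,d\mu_0\le\pm\int\eta\circ P\,d\mu$. Thus
\[
\int\eta\circ P\,d\mu=\int\eta\,d\mu_0 .
\]
Since $\mu$ has positive density, the choice of $\eta\ge0$ supported outside $\overline D$ shows that $P_\tau(\overline D)\subset\overline D$ for all $\tau\in\DD_R$. Suppose that $P_\tau(z)=z+\tau^lQ(z)+O(\tau^{l+1})$ with $l\ge1$. The $N$-th iterate of $P_\tau$ is $z+N\tau^lQ(z)+O(\tau^{l+1})$, and it is bounded on $\DD_R\times D$ independently of $N$. Cauchy's estimate forces $Q=0$, as in Cartan's uniqueness theorem. Hence $P_\tau(z)=z$, and \eqref{eq:marginal} follows.

\smallskip
\emph{Step 3.} For multi-indices $\alpha,\beta$, consider the essentially bounded function
\[
\phi_{\alpha\beta}(\tau)=\int_Dz^\alpha\bar z^\beta\,(e^{-\Phi_\tau}-e^{-\Phi_0}).
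\]
We claim that $\int_{\DD_R}\tau^l\phi_{\alpha\beta}=0$ for every integer $l\ge0$. If $m_0l+\langle m,\alpha\rangle\ne\langle m,\beta\rangle$, this follows from invariance. Assume that these two weights agree. For $l=0$, the claim is \eqref{eq:marginal}. For $l\ge1$ and $a\in\CC$, the function $\chi=|z^\beta+a\tau^lz^\alpha|^2$ is invariant, and \eqref{eq:order} and \eqref{eq:marginal} give
\[
0\le2\re\Big(a\int\tau^lz^\alpha\bar z^\beta d\mu\Big)+O(|a|^2).
\]
So this integral vanishes, and the claim follows because $\int_{\DD_R}\tau^l=0$.

Since $\overline{\phi_{\alpha\beta}}=\phi_{\beta\alpha}$, the claim also holds with $\bar\tau^l$ in place of $\tau^l$. Differentiating in $R$, we see that all Fourier coefficients of $\phi_{\alpha\beta}$ vanish on almost every circle $\{|\tau|=R\}$. Thus $\phi_{\alpha\beta}=0$ almost everywhere. By the Stone-Weierstrass theorem, $\Phi(\tau,z)=\Phi_0(z)$ almost everywhere. Both sides are psh, so they agree everywhere.
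\end{proof}

The following lemma turns first order information at $|\tau|=1$ into information at the centre of the disc. The use of a dual norm whose logarithm is convex and bounded above, hence monotone, is borrowed from Berndtsson and Lempert \cite{BL16}.

\begin{lemma}[Volumes of slices]\label{lem:slices}
Take $m_0=1$. Let $\cD\subset\DD\times\CC^k$ be a bounded balanced pseudoconvex open set, and let $O\subset\CC^k$ be a non-empty open set with $r\cdot O\subset\cD_r$ for $0<r<1$. Then $|\cD_r|\ge|O|$ for $0<r<1$. If moreover
\begin{equation}\label{eq:flat}
\liminf_{r\to1}\frac{|\cD_r|-|O|}{1-r}=0,
\end{equation}
then $|\cD_\tau|=|\cD_0|$ for almost every $\tau\in\DD$.
\end{lemma}

\begin{proof}
Let $\kappa=2(m_1+\dots+m_k)$, so that $|r\cdot A|=r^\kappa|A|$. By invariance, $\tau\cdot O\subset\cD_\tau$ for $0<|\tau|<1$. For such $\tau$ define
\[
\xi_\tau(h)=\frac1{|O|}\int_Oh(\tau\cdot z)\,dV(z),\qquad K(\tau)=\sup_h|\xi_\tau(h)|^2,
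\]
where $h$ ranges over the holomorphic functions on $\cD_\tau$ with $\int_{\cD_\tau}|h|^2\le1$. Both $K(\tau)$ and $|\cD_\tau|$ depend only on $|\tau|$. Constant functions and the Cauchy-Schwarz inequality give
\begin{equation}\label{eq:K}
|\cD_r|^{-1}\le K(r)\le r^{-\kappa}|O|^{-1}.
\end{equation}

We first show that $\log K(e^t)$ is convex for $t<0$. Let $\Delta\Subset\DD\setminus\{0\}$ be a disc with centre $\tau_0$, and let $h$ be a competitor for $K(\tau_0)$. Extend it by \eqref{eq:OT} to a function $H$ on the part of $\cD$ above $\Delta$. Then $H(\tau,\tau\cdot z)$ is holomorphic and square integrable on $\Delta\times O$, so $\tau\mapsto\xi_\tau(H_\tau)$ is holomorphic. Using $|\xi_\tau(H_\tau)|^2\le K(\tau)\int_{\cD_\tau}|H_\tau|^2$, Jensen's inequality and \eqref{eq:OT}, we get
\[
\log|\xi_{\tau_0}(h)|^2\le\frac1{|\Delta|}\int_\Delta\log|\xi_\tau(H_\tau)|^2\le\frac1{|\Delta|}\int_\Delta\log K .
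\]
Here $K$ is measurable, because $r^\kappa K(r)$ is non-decreasing; this follows from the inclusions $(r/s)\cdot\cD_s\subset\cD_r$ for $r<s$. So $\log K$ is locally bounded and satisfies the sub-mean value inequality. It therefore agrees almost everywhere with a radial subharmonic function, that is, with a convex function of $\log r$. By the monotonicity of $r^\kappa K(r)$, they agree everywhere.

Next, we show that
\begin{equation}\label{eq:K0}
\limsup_{r\to0}K(r)\le|\cD_0|^{-1}.
\end{equation}
The set $\cD_0$ is exhausted by balanced open sets $D'\Subset\cD_0$, and $D'\subset\cD_r$ for small $r$. If $h$ is holomorphic on $D'$ with $\int_{D'}|h|^2\le1$, then $h(0)$ is the mean of $h$ over $D'$, so $|h(0)|^2\le|D'|^{-1}$. Since $O$ is bounded, Cauchy's estimates give $\xi_r(h)=h(0)+O(r)$, uniformly in $h$. This proves \eqref{eq:K0}.

The function $\phi(t)=-\log(|O|K(e^t))$ is thus concave and bounded below near $-\infty$, hence non-increasing. By \eqref{eq:K}, $\phi(t)\ge\kappa t$, so its limit at $0$ is non-negative. Using \eqref{eq:K} again, we obtain
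\[
0\le\phi(t)\le\log\big(|\cD_{e^t}|/|O|\big),
\]
which gives the first assertion. As $\phi$ is concave and non-negative, $\phi(t)/|t|$ is non-decreasing. Hence \eqref{eq:flat} implies $\phi\equiv0$, and then \eqref{eq:K0} gives $|\cD_0|\le|O|\le|\cD_\tau|$ for $\tau\ne0$.

Finally, extend $h=1$ from $\cD_0$ to $\cD$ by \eqref{eq:OT}, and average over the circle. The average is an invariant holomorphic function on $\cD$, hence the constant $1$. Thus $\frac1\pi\int_\DD|\cD_\tau|\le|\cD_0|$, and the second assertion follows.
\end{proof}

We now return to $\CC^n$. The next lemma holds on any bounded hyperconvex domain $\Omega$. For boundary data which are radial in $\tau$, it describes the geodesics of \cite{BB22}, \cite{GKY13}, \cite{Ras17}.

\begin{lemma}[Envelopes]\label{lem:envelope}
Let $Y\subset\CC$ be a disc or an annulus, and let $\phi\in C(\partial Y\times\overline\Omega)$ with $\phi_\tau\in\cC_0$ for all $\tau\in\partial Y$. Extend $\phi$ by $0$ to $\overline Y\times\partial\Omega$. Let $U$ be the upper envelope of the psh functions on $Y\times\Omega$ whose upper limits at the boundary are at most $\phi$.
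\begin{enumerate}
\item $U$ is psh, continuous on $\overline Y\times\overline\Omega$, and equal to $\phi$ on the boundary.
\item If there is $\rho\in\cC_0$ with $\rho\le\phi_\tau$ for all $\tau\in\partial Y$, then $\tau\mapsto E(U_\tau)$ is continuous on $\overline Y$ and superharmonic in $Y$.
\item If $v\in\cE_0$ and $E(\phi_\tau)\ge E(v)$ on $\partial Y$, then $\int_\Omega(U_\tau-v)(dd^cv)^n\ge0$ for all $\tau\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume first that $\rho$ as in (2) exists. Then $\rho\le U\le0$, and $U(\cdot,z)$ lies below the harmonic extension of $\phi(\cdot,z)$. Given $\tau_0\in\partial Y$ and $\eps>0$, let $b$ be the harmonic function on $Y$ with boundary values $-|\tau-\tau_0|$. For large $A$, the function $\phi_{\tau_0}(z)-\eps+Ab(\tau)$ is a competitor. So $U$ tends to $\phi$ at every boundary point, and it is continuous by Walsh's theorem \cite{Wal68}. By the usual balayage argument, $(dd^cU)^{n+1}=0$.

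By (e), $U_\tau\in\cC_0$ and its mass is at most that of $\rho$. Hence $E(U_\tau)$ is continuous, by \eqref{eq:energy}. For $\delta>0$, let $W=U-\max(U,-\delta)$. This function vanishes outside $Y\times\{\rho\le-\delta\}$, and $dd^cW\wedge(dd^cU)^n\le0$. For $0\le\chi\in C_c^\infty(Y)$ we get
\begin{align*}
\int_Y\Big(\int_\Omega W_\tau(dd^cU_\tau)^n\Big)dd^c\chi&=\int_{Y\times\Omega}W\,dd^c\chi\wedge(dd^cU)^n\\
&=\int_{Y\times\Omega}\chi\,dd^cW\wedge(dd^cU)^n\le0 .
\end{align*}
The first equality follows from Fubini's theorem after regularizing $U$. Since $|W-U|\le\delta$, letting $\delta\to0$ gives $\int_YE(U_\tau)\,dd^c\chi\le0$. This proves (2).

In general, fix a negative $\rho\in\cC_0$ and let $U^j$ be the envelope for the data $\max(\phi,j\rho)$. By Dini's theorem these data converge uniformly to $\phi$, so $U^j\to U$ uniformly. This proves (1). In the situation of (3), we have $E(U^j_\tau)\ge E(v)$ on $\partial Y$, hence in $Y$ by (2). Then \eqref{eq:energy} gives $\int_\Omega(U^j_\tau-v)(dd^cv)^n\ge0$, and we let $j\to\infty$.
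\end{proof}

For the rest of this section, $\Omega$ and $f$ are as in Theorem \ref{thm:symmetry}. Thus $f$ is invariant, and $f(r\cdot z)\ge f(z)$ for $0<r<1$. We write $z=(z',z'')$, where $z'\in\CC^k$ collects the coordinates of positive weight, and we keep the notation $\kappa=2(m_1+\dots+m_n)$. Given $u\in\cC_0$, we extend it by zero to $\CC^n$ and set
\[
u^r(z)=u(r^{-1}\cdot z),\qquad0<r<1 .
\]
The following estimate replaces boundary regularity.

\begin{lemma}\label{lem:dilation}
If $u\in\cC_0$, then $\int_\Omega|u^r-u|^2f\,dV=o(1-r)$ as $r\to1$.
\end{lemma}

\begin{proof}
Let $M=\|u\|$ and $r=e^{-\eps}$. Each point with $z'\ne0$ is uniquely of the form $e^s\cdot y$ with $s\in\mathbb R$ and $|y'|=1$. In these coordinates $dV=e^{\kappa s}ds\,d\nu(y)$, for an invariant measure $\nu$. The set of $s$ with $e^s\cdot y\in\Omega$ is either empty or a half-line $(-\infty,s_y)$, and we only need the second case. Since $f(e^s\cdot y)$ is non-increasing in $s$,
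\[
f(e^s\cdot y)e^{\kappa s}\le\kappa F(y),\qquad F(y):=\int_{-\infty}^{s_y}f(e^t\cdot y)e^{\kappa t}dt,
\]
and $F\in L^1(\nu)$. Put $v(s,\theta)=u(e^{s_y+s+i\theta}\cdot y)$, which vanishes for $s\ge0$. By invariance of $F\,d\nu$ and dominated convergence, it suffices to show that
\[
Q_y(\eps)=\frac1\eps\iint_{s<0}|v(s+\eps,\theta)-v(s,\theta)|^2ds\,d\theta
\]
is bounded independently of $y$ and $\eps$, and tends to $0$ with $\eps$ for each $y$.

As a function of $e^{s+i\theta}$, $v$ is subharmonic in $\DD$ and continuous on $\overline\DD$. We have $0\le v+M\le M$ and $\Delta(v+M)^2\ge2|\nabla v|^2$. The Riesz formula for $(v+M)^2$ at the origin therefore gives
\[
\iint_{s<0}|s|\,|\partial_sv|^2ds\,d\theta\le\pi M^2 .
\]
Splitting the integral defining $Q_y$ at $s=-2\eps$, we find
\[
Q_y(\eps)\le\iint_{s<-\eps}\eps\,|\partial_sv|^2ds\,d\theta+4\pi\sup_{s\ge-2\eps}|v|^2\le5\pi M^2 .
\]
The first term tends to $0$ by dominated convergence, and the second by continuity.
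\end{proof}

\subsection*{Proof of Theorem \ref{thm:symmetry}}
Let $u\in\cC_0$ solve \eqref{eq:general}. Let $U$ be the envelope of Lemma \ref{lem:envelope} for
\[
Y=\DD,\qquad\phi_\tau(z)=u(\tau^{-1}\cdot z).
\]
The data, and hence $U$, are invariant for the action with $m_0=1$. The maximum principle for $\zeta\mapsto U(\zeta\tau,\zeta\cdot z)$ gives
\begin{equation}\label{eq:balancedU}
U(\zeta\tau,\zeta\cdot z)\le U(\tau,z),\qquad|\zeta|\le1,\ |\tau|\le1 .
\end{equation}
Since $U_1=u$ and $U\le0$, it follows that $U_r\le u^r$ on $\Omega$. Both $U_r$ and $u^r$ take values in $[-\|u\|,0]$ and converge uniformly to $u$ as $r\to1$. As $E(\phi_\tau)=E(u)$, Lemma \ref{lem:envelope}(3) and the equation give
\begin{equation}\label{eq:critical}
\int_\Omega(U_r-u)\,g(u)f\,dV\ge0 .
\end{equation}

\smallskip
\emph{Step 1: a first order estimate.} For a continuous function $h\ge0$ on $(-\infty,0]$ and a bounded function $v\le0$, set
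\[
J_h(v)=\int_\Omega\Big(\int_{v(z)}^0h(c)\,dc\Big)f\,dV=\int_{-\infty}^0h(c)\Big(\int_{\{v<c\}}f\,dV\Big)dc .
\]
Since $\{u^r<c\}=r\cdot\{u<c\}$ and $f(r\cdot z)\ge f(z)$, we have $J_h(u^r)\ge r^\kappa J_h(u)$.

Fix $\delta>0$ and let $g_\delta=\max(g-\delta,0)$. For $r$ close to $1$, we have $g_\delta(c)\le g(u(z))$ whenever $U_r(z)\le c\le u^r(z)$. Therefore
\begin{align*}
J_{g_\delta}(U_r)-J_{g_\delta}(u^r)&\le\int_\Omega(u^r-U_r)g(u)f\,dV\le\int_\Omega(u^r-u)g(u)f\,dV\\
&\le J_g(u)-J_g(u^r)+o(1-r).
\end{align*}
The second inequality is \eqref{eq:critical}. The third follows from the Lipschitz bound on $g$ and Lemma \ref{lem:dilation}. Rearranging, and using $0\le g-g_\delta\le\delta$, we obtain
\begin{equation}\label{eq:firstorder}
\begin{split}
J_{g_\delta}(U_r)-J_{g_\delta}(u)&\le J_{g-g_\delta}(u)-J_{g-g_\delta}(u^r)+o(1-r)\\
&\le(1-r^\kappa)\,\delta\,\|u\|\,\|f\|_1+o(1-r).
\end{split}
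\end{equation}

\smallskip
\emph{Step 2: slicing.} For $c<0$, $\lambda>0$ and $z''\in\CC^{n-k}$, consider the sets
\begin{gather*}
D=\{z':(z',z'')\in\Omega,\ f(z',z'')>\lambda\},\qquad O^c=\{z'\in D:u(z',z'')<c\},\\
\cD^c=\{(\tau,z')\in\DD\times D:U(\tau,z',z'')<c\}.
\end{gather*}
If $k=n$, the variable $z''$ is absent. By the assumption on $f$ and by \eqref{eq:balancedU}, the open sets $D$ and $\cD^c$ are pseudoconvex and balanced, and $r\cdot O^c\subset\cD^c_r$. Fubini's theorem gives
\[
J_{g_\delta}(U_r)-J_{g_\delta}(u)=\iiint g_\delta(c)\,\big(|\cD^c_r|-|O^c|\big)\,dc\,d\lambda\,dV(z''),
\]
and the integrand is non-negative by Lemma \ref{lem:slices}. Fix a sequence $r_j\uparrow1$. By Fatou's lemma and \eqref{eq:firstorder},
\[
\iiint g_\delta(c)\liminf_j\frac{|\cD^c_{r_j}|-|O^c|}{1-r_j}\,dc\,d\lambda\,dV(z'')\le\kappa\,\delta\,\|u\|\,\|f\|_1 .
\]
Let $\delta\to0$. Since $g(c)>0$ for $c<0$, the lower limit vanishes for almost every $(c,\lambda,z'')$. For such parameters, if $O^c\ne\emptyset$, Lemma \ref{lem:slices} gives
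\begin{equation}\label{eq:equalvolumes}
|\cD^c_\tau|=|\cD^c_0|\quad\text{for almost every }\tau\in\DD .
\end{equation}

\smallskip
\emph{Step 3: conclusion.} For almost every $(\lambda,z'')$ with $D\ne\emptyset$, \eqref{eq:equalvolumes} holds for almost every $c\in(c_0,0)$, where $c_0=\inf_Du(\cdot,z'')$. The function $\Phi(\tau,z')=\max(U(\tau,z',z''),c_0)$ is psh and invariant on $\DD\times D$, and
\[
\int_De^{-\Phi_\tau}=|D|+\int_{c_0}^0e^{-c}\,|\cD^c_\tau|\,dc .
\]
For almost every $\tau$, this integral equals its value at $\tau=0$. Theorem \ref{thm:rigidity}, applied after adding a constant to $\Phi$, shows that $\Phi$ is independent of $\tau$. On $|\tau|=1$ it equals $u(\tau^{-1}\cdot z)$. So $u(\cdot,z'')$ is invariant on $D$ for almost every $(\lambda,z'')$. Since $f>0$ and $u$ is continuous, $u$ is invariant on $\Omega$.

In the case of the ball, we may modify $f$ on a null set so that each non-empty set $\{f>\lambda\}$ is an open ball centred at $0$. We then apply the result with weights $(1,0,\dots,0)$ in every unitary coordinate system. These rotations generate the unitary group, so $u$ is radial. \qed

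\section{Uniqueness and non-uniqueness in circled domains}\label{sect:circled}

Let $\Omega$ and $f=e^{-\psi}$ be as in Theorem \ref{thm:unique}. Then $\Omega$ is balanced. Indeed, the set of $z\in\Omega$ with $\overline\DD\cdot z\subset\Omega$ is open and contains $0$. It is also closed in $\Omega$, by the maximum principle for $\zeta\mapsto\rho(\zeta\cdot z)$, where $\rho\in\cC_0$ is negative. The maximum principle likewise shows that the pseudoconvex open sets $\{\psi<c\}$ are balanced. By Theorem \ref{thm:symmetry}, \emph{every solution of \eqref{eq:MF} is invariant}.

Let $u,v\in\cC_0$ be invariant and let $l>0$. Apply Lemma \ref{lem:envelope} on $Y=\{1<|\tau|<e^l\}$, with data $u$ on the inner circle and $v$ on the outer one. Part (2) applies with $\rho=u+v$. The envelope $U$ is radial in $\tau$ and invariant in $z$. We call $u_t=U_{e^t}$, $0\le t\le l$, the \emph{geodesic} from $u$ to $v$. The following lemma is the convexity argument of \cite{BB22} and \cite{GKY13}.

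\begin{lemma}\label{lem:geodesic}
Along a geodesic, $E(u_t)$ is concave and $L(u_t)$ is convex. If $u$ solves \eqref{eq:MF}, then $\cG(u_t)$ is non-increasing.
\end{lemma}

\begin{proof}
Both functions are continuous. The concavity of $E(u_t)$ is Lemma \ref{lem:envelope}(2). Lemma \ref{lem:prekopa}, with $m_0=0$ and $\Phi_\tau=\gamma u_{t+\re\tau}+\psi$, shows that $L(u_{\re\tau})$ is subharmonic. So $L(u_t)$ is convex.

Let $C=\|u-v\|/l$. The function $u-C\log|\tau|$ is a competitor for $U$, and $u_t$ is convex in $t$. Hence $\|u_t-u\|\le Ct$. If $u$ is a solution, the identity in \eqref{eq:jensen} and \eqref{eq:energy} give
\[
L(u_t)-L(u)=\int_\Omega(u_t-u)(dd^cu)^n+O(t^2)\ge E(u_t)-E(u)+O(t^2).
\]
The concave function $\cG(u_t)$ thus has a non-positive right derivative at $0$.
\end{proof}

Theorem \ref{thm:rigidity} now takes the place of the eigenvalue estimate used in \cite{GKY13}.

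\begin{lemma}\label{lem:affine}
Let $w_t$, $0<t<1$, be invariant functions on $\Omega$ which tend to $0$ at $\partial\Omega$. Assume that $(\tau,z)\mapsto w_{\re\tau}(z)$ is bounded and psh, and that $L(w_t)$ is affine in $t$. Then $w_t$ does not depend on $t$.
\end{lemma}

\begin{proof}
For $\tau\in\DD$, put $t=(1+\re\tau)/2$ and $\Phi_\tau=\gamma(w_t-L(w_t))+\psi$. Then $\Phi$ is psh and $\int_\Omega e^{-\Phi_\tau}=1$. By Theorem \ref{thm:rigidity} with $m_0=0$, the function $w_t-L(w_t)$ is independent of $t$ on $\{\psi>-\infty\}$, hence on $\Omega$. The boundary values show that $L(w_t)$ is constant, and the result follows.
\end{proof}

We will also use the existence theorem of Berman and Berndtsson \cite[Theorem 7.2]{BB22}. In our normalization it implies the following statement.

\smallskip
(f) If $\Omega$ is any bounded hyperconvex domain, $f$ is constant and $0<\gamma<2(n+1)$, then some solution of \eqref{eq:MF} maximizes $\cG$ on $\cE_0$.

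\subsection*{Proof of Theorem \ref{thm:unique}}
Let $u,v$ be two solutions. They are invariant, so they are joined by a geodesic $(u_t)_{0\le t\le1}$. Applying Lemma \ref{lem:geodesic} from both ends, we see that $\cG(u_t)$ is constant. Then $L(u_t)$ is both convex and concave, and Lemma \ref{lem:affine} gives $u=v$. Existence for constant $f$ follows from (f).

Suppose now that $u$ is a solution with $\gamma\ge2(n+1)$. Let $\Gamma$ be the pluricomplex Green function of $\Omega$ with pole at $0$, and set $v_t=\max(\Gamma,-t)$ for $t>0$. This function is invariant. By \cite{Dem87}, $v_t\in\cC_0$ and $(dd^cv_t)^n$ is a probability measure on $\{\Gamma=-t\}$. Moreover $v_t=-t$ on a ball of radius $ce^{-t}$ about $0$, and $f$ is bounded below near $0$. Hence
\[
E(v_t)=-\frac t{n+1},\qquad L(v_t)\le-\Big(1-\frac{2n}\gamma\Big)t+C\le-\frac t{n+1}+C .
\]
For $j\ge1$, let $(u^j_t)_{0\le t\le j}$ be the geodesic from $u$ to $v_j$. By Lemma \ref{lem:geodesic},
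\[
\frac tj\big(E(v_j)-E(u)\big)\le E(u^j_t)-E(u)\le L(u^j_t)-L(u)\le\frac tj\big(L(v_j)-L(u)\big).
\]
Thus $L(u^j_t)\to L(u)-t/(n+1)$ as $j\to\infty$.

The function $u+\max(\Gamma,-\log|\tau|)$ is a competitor for each envelope, so $u+v_1\le u^j_t\le0$ for $0<t<1$. After extraction, $u^j_{\re\tau}(z)$ converges almost everywhere on $\{0<\re\tau<1\}\times\Omega$ to a psh function $w_{\re\tau}(z)$, which is invariant in $z$ and satisfies the same bounds. By dominated convergence,
\[
L(w_t)=L(u)-\frac t{n+1}
\]
for almost every $t\in(0,1)$. This holds for every $t\in(0,1)$, since $w_t(z)$ is convex, hence continuous, in $t$. We have reached a contradiction with Lemma \ref{lem:affine}. \qed

\medskip
We finish with circled domains that avoid the origin. In dimension at least two they can have coverings of large degree with constant Jacobian, and lifting the equation to such a covering multiplies $\gamma$ by a large factor.

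\subsection*{Proof of Theorem \ref{thm:counter}}
On $(\CC^*)^n$, let $x=(\log|z_1|,\dots,\log|z_n|)$ and $\Omega_1=\{|x|<1\}$. For an integer $N\ge1$, set
\[
\pi_N(z)=(z_1z_2^{1-N},z_2^N,z_3,\dots,z_n),\qquad\Omega_N=\pi_N(\Omega_1).
\]
Then $\Omega_N$ is a Reinhardt domain whose logarithmic image is an ellipsoid. It is therefore bounded and strongly pseudoconvex, with real analytic boundary. The map $\pi_N:\Omega_1\to\Omega_N$ is an unramified covering of degree $N$, with constant complex Jacobian $N$. Its deck group is contained in the circle group
\[
\mathbb S=\{z\mapsto(e^{-i\theta}z_1,e^{i\theta}z_2,z_3,\dots,z_n)\}.
\]

Write $\cG_{N,\gamma}$ for the functional $\cG$ on $\Omega_N$, with constant density and parameter $\gamma$. The map $u\mapsto v=N^{-1/n}u\circ\pi_N$ identifies $\cE_0(\Omega_N)$ with the deck invariant functions in $\cE_0(\Omega_1)$. We have $E(u)=N^{1/n}E(v)$, and $\pi_N$ sends normalized volume to normalized volume. Hence
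\begin{equation}\label{eq:cover}
\cG_{N,\gamma}(u)=N^{1/n}\,\cG_{1,\beta}(v),\qquad\beta=N^{1/n}\gamma .
\end{equation}

Suppose that $v\in\cE_0(\Omega_1)$ is invariant under the torus $(S^1)^n$. Then $v$ is a convex function of $x$ which vanishes for $|x|=1$. Convexity along the rays issuing from a minimum point gives $v\le\|v\|\rho$, where $\rho=(|x|-1)/2\in\cE_0(\Omega_1)$. Since $E(\rho)<0$, we get, for every $\beta>0$,
\begin{equation}\label{eq:toric}
\cG_{1,\beta}(v)\le E(v)+\|v\|\le A:=\sup_{s\ge0}\big(s^{n+1}E(\rho)+s\big)<+\infty .
\end{equation}

Functions which are only $\mathbb S$-invariant do better. The compact sets
\[
K_\delta=\{|x|\le1/2,\ |z_1z_2-1|\le\delta\}
\]
are $\mathbb S$-invariant, have non-empty interior, and decrease to a pluripolar compact set as $\delta\to0$. Let $\rho_\delta\in\cE_0(\Omega_1)$ be the regularized relative extremal function of $K_\delta$. It is $\mathbb S$-invariant, takes values in $[-1,0]$, and equals $-1$ in the interior of $K_\delta$. Its mass is the relative capacity of $K_\delta$, which tends to $0$ with $\delta$; see \cite{BT82}. Fix $\delta$ so small that $w=(A+2)\rho_\delta$ satisfies $E(w)>-1$. Then
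\[
\lim_{\beta\to+\infty}\cG_{1,\beta}(w)=E(w)+A+2>A+1 ,
\]
so there is $\beta_0$ such that $\cG_{1,\beta}(w)>A$ for all $\beta\ge\beta_0$.

Choose $N$ with $N^{1/n}\eps\ge\beta_0$, and let $\eps\le\gamma<2(n+1)$. By (f), some solution $u$ on $\Omega_N$ maximizes $\cG_{N,\gamma}$. Since $w$ is deck invariant, \eqref{eq:cover} and \eqref{eq:toric} show that $u$ is not torus invariant. Its orbit under the torus consists of solutions. This orbit is a connected subset of $C(\overline{\Omega_N})$ with more than one point, so it is uncountable. \qed

\end{document}
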